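\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\node}{\operatorname{node}}
\newcommand{\nxt}{\operatorname{succ}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\vspace{.2cm}\noindent\textbf{#1}}
\renewcommand{\epsilon}{\varepsilon}

\title{Worst-Case Open Addressing with Overflow Stacks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krapivin and Kuszmaul recently proved that an open-addressed hash table with
$(1+\epsilon)n$ slots can perform every operation in worst-case time
$O(\log\epsilon^{-1})$, with high probability. We give a short proof of their
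theorem, at full strength, using a different table. Overflowing keys are kept in
stacks whose heights are a monotone function of the stored set and can be read
from the positions of the keys. As a result, the analysis needs only
Chernoff--Hoeffding bounds, updates do no random sampling, and the table is never
rebuilt.
\end{abstract}

\section{Introduction}

In \defn{cuckoo hashing} \cite{PR01}, each key may occupy only a few slots, fixed
in advance by hash functions. This makes queries fast in the worst case, and
leaves it to insertions to move keys around until everything fits. With
$O(\log\epsilon^{-1})$ permitted slots per key, the table can be filled to load
factor $1-\epsilon$ \cite{FPSS05,DW07}.

How fast can such a table be updated? Kuszmaul and Mitzenmacher \cite{KM25}
obtained expected time $O(\epsilon^{-1})$, roughly the cost of finding a free slot
by random search, and a conjecture of Bender, Kuszmaul, and Zhou \cite{BKZ24}
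predicted that little more was possible. Krapivin and Kuszmaul \cite{KK26} refuted
the conjecture with \emph{braided cuckoo hashing}, whose updates take time
$O(\log\epsilon^{-1})$.

Their proof has three substantial parts. A sub-Gaussian induction, carried out on
a Poissonized and truncated process, shows that the keys fit. A
history-independent sampling scheme then makes the table dynamic. Finally, because
sampling can time out and leave parts of the table damaged, those parts are
periodically rebuilt, and the rebuilds are made in-place and deamortized.

\paragraph{This paper: A short proof.}
We prove the same theorem without any of these three parts.

\begin{theorem}[Main Theorem; first proved in \cite{KK26}]\label{thm:main}
For every $\epsilon\in[n^{-1/4},1/2]$, there is an open-addressed hash table with
$(1+\epsilon)n$ slots and $O(\log n)$ words of metadata that behaves as follows.
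Queries always take time $O(\log\epsilon^{-1})$. On any oblivious sequence of
$n^{O(1)}$ updates that keeps at most $n$ keys live, with high probability in $n$,
all operations succeed and each update takes time $O(\log\epsilon^{-1})$.
\end{theorem}

We keep the outer design of \cite{KK26}. The table is split into small independent
blocks, backed by a small secondary table called the \emph{backyard}. A block
consists of $O(\log\epsilon^{-1})$ layers of geometrically decreasing size.
Insertions push keys toward the last layer, and deletions pull keys back. What
changes is the inside of a block.

Each key hashes to a \emph{node}. A node puts its overflowing keys on a
\emph{stack}, and lends each unused stack slot to a different node of the next
layer. It never matters which keys overflow, only how many, so the stack heights
are determined by the stored set and are monotone in it. Consecutive layers are
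wired together at random. A conservation identity gives the \emph{average} height
in one layer, and a single application of Hoeffding's inequality then gives
\emph{every} height in the next.

An update does one push or pop per layer, so it must find the top of a stack in
constant time. We have no room to store the heights. Instead, a node displays in
two fixed slots one key from each of the two borrowers next to the top of its
stack. Hashing either key reveals the height. If both slots are empty, then both
borrowers have free space, so the update is about to end and can afford to scan
the stack.

Block operations therefore meet their time bound on every execution. The only
thing that can go wrong is that a block refuses a new key, and a refusal leaves
the block unchanged. The refused key stays in the backyard until it is deleted,
and there is never anything to repair.

\paragraph{Related work.}
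The closest work is \cite{KK26}, which contains the only earlier proof of
Theorem~\ref{thm:main} that we know of. Pulling keys back through shrinking layers
is their idea; for insertions alone, shrinking layers appear in filter hashing
\cite{FPSS05}. The paper \cite{KK26} also proves a nearly matching lower bound,
which we do not revisit.

Several other ingredients are borrowed. Recording a number by swapping a key into
a fixed slot, and reading the number from that key's hash, comes from the partner
hashing of Bender, Kuszmaul, and Zhou \cite{BKZ25}, as does the language of
logical and physical layouts. Their queries are adaptive. Here the probes must be
fixed in advance, and the keys that we want to swap may be absent. Serving
successors in cyclic order from a random start is as in randomized smoothing
networks \cite{HT06}, and wiring by cyclic shifts is as in quasi-cyclic codes
\cite{Fos04}. Backyards are used in \cite{DMPP06,ANS10}. The observation that
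backyard keys need not be moved back appears in \cite{DMPP06} and is central to
iceberg hashing \cite{BCF23}; our Lemma~\ref{lem:backyard} follows the grouping
argument given in \cite{PBC23}.

\section{Preliminaries}

A slot holds either a key or the empty symbol $\bot$. A table is
\defn{open-addressed} if the slots that a query for $x$ examines are determined by
$x$ and the hash functions. A key is \defn{live} if it has been inserted and not
since deleted. We assume that only absent keys are inserted and only live keys are
deleted, since a query can filter out other updates. An event holds \defn{with
high probability in $n$} if its failure probability can be made $O(n^{-\gamma})$,
for any constant $\gamma$, by adjusting the constants in the construction. We take
$n$ to be sufficiently large. As in \cite{KK26}, hash functions are fully random,
take constant time to evaluate, and are not charged to the table's space.

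We use two standard tail bounds for a sum $X$ of $k$ independent $[0,1]$-valued
random variables. \defn{Hoeffding's inequality} states that
$\Pr[|X-\E X|\ge t]\le 2e^{-2t^2/k}$. The \defn{Chernoff bound} states that, if
$\E X\le\mu$ and $0\le t\le\mu$, then each of the events $X\ge\mu+t$ and
$X\le\E X-t$ has probability at most $e^{-t^2/(3\mu)}$.

For the backyard we use the same black box as \cite{KK26}: a table for load factor
$1/3$, due to Arbitman, Naor, and Segev.

\begin{theorem}[Deamortized cuckoo hashing \cite{ANS09}]\label{thm:ans}
There is an open-addressed hash table with $3m$ slots and $O(\log m)$ words of
metadata such that, on any fixed sequence of $m^{O(1)}$ operations that keeps at
most $m$ keys live, with high probability in $m$, every operation succeeds in time
$O(1)$. A query reads two slots and searches the metadata, and always takes time
$O(1)$.
\end{theorem}

The metadata here consists of a queue of pending keys and a cycle detector, each
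holding $O(\log m)$ keys. The stated space is obtained by indexing them with
dynamic fusion trees \cite{PT14}, which maintain $O(\log m)$ keys in linear space
and deterministic constant time per operation.

\section{Paper Outline}

Section~\ref{sec:layout} describes a block and the invariant that it maintains.
Section~\ref{sec:static} shows that a fixed set of keys is likely to fit in a
block. Section~\ref{sec:dynamic}, which involves no probability, implements the
operations on a block. Section~\ref{sec:full} combines the blocks with a backyard
and proves Theorem~\ref{thm:main}.

\section{The Layout of a Block}\label{sec:layout}

Let $\delta=2^{-\ell}$ be the largest power of two that is at most $\epsilon/20$,
and let $L=c\ell$ for a sufficiently large even constant $c$. Both $\ell$ and $L$
are $\Theta(\log\epsilon^{-1})$.

\subsection{Nodes, Slots, and Wiring}

\paragraph{Layers and nodes.}
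A block has layers $V_1,\ldots,V_\ell$. Layer $V_i$ is a grid of \defn{nodes} with
$L$ rows and $M_i=2^{2\ell-i}$ columns, so it has $n_i=LM_i$ nodes. We write a
node as $(i,a,b)$, with row $a\in\Z_L$ and column $b\in\Z_{M_i}$. Each node $u$
has $2L+2$ slots:
\begin{itemize}
\item the \defn{stack slots} $s_1(u),\ldots,s_L(u)$;
\item the \defn{tag slots} $t_1(u),\ldots,t_L(u)$, whose indices are read modulo $L$;
\item the \defn{window slots} $p_0(u)$ and $p_1(u)$.
\end{itemize}
Tags and windows will be used in Section~\ref{sec:windows} to record the size of
the stack. To avoid special cases, we add a grid $V_{\ell+1}$ of
\defn{placeholders}, which have no slots and receive no keys.

\paragraph{The hash function.}
Set $\mu_1=L/2+2$, set $\mu_i=7L/2+2$ for $2\le i\le\ell$, and define the
\defn{capacity} of the block to be $N=\sum_{i\le\ell}\mu_in_i$. A key $x$ hashes
to a random node $\node(x)$, where each node of $V_i$ is selected with probability
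$\mu_i/N$. We call $x$ a \defn{key of} $\node(x)$. Since $n_i=2n_{i+1}$, induction
on $i$ gives
\begin{equation}\label{eq:means}
\sum_{k\le i}\mu_kn_k=(2L+2)\sum_{k<i}n_k+(L/2+2)\,n_i
\qquad(1\le i\le\ell).
\end{equation}
That is, at capacity, the first $i$ layers expect just enough keys to fill all
slots of the first $i-1$ layers, the windows of $V_i$, and half of each stack of
$V_i$.

\begin{lemma}\label{lem:size}
We have $L^24^\ell/4\le N\le 4L^24^\ell$, and a block has at most $(1+6\delta)N$
slots.
\end{lemma}
\begin{proof}
We have $N\ge\mu_1n_1\ge L^24^\ell/4$. Also, $\mu_i\le4L$ and there are fewer than
$L4^\ell$ nodes, so $N\le4L^24^\ell$. By \eqref{eq:means} with $i=\ell$, the
number of slots exceeds $N$ by $\frac32Ln_\ell=\frac32L^22^\ell\le6\delta N$.
\end{proof}

\paragraph{The wiring.}
For every $i\le\ell$ and every pair of rows $a,a'$, draw a \defn{shift}
$r_i(a,a')\in\Z_{M_{i+1}}$. For every node $u$, draw an \defn{offset}
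$f(u)\in\Z_L$. These values are uniform and independent; they are read from hash
functions and are not stored. The \defn{$j$-th successor} of $u=(i,a,b)$ is
\[
\nxt_j(u)=\bigl(i+1,\ a',\ (b+r_i(a,a'))\bmod M_{i+1}\bigr),
\qquad\text{where } a'=(f(u)+j)\bmod L.
\]
Thus $u$ has one successor in each row of the next layer, and the offset only
determines how they are numbered. Conversely, a node $w=(i+1,a',b')$ has exactly
two \defn{predecessors} in each row $a$ of $V_i$, namely the nodes $(i,a,b)$ with
$b\equiv b'-r_i(a,a')\pmod{M_{i+1}}$. For each predecessor $u$, the \defn{index}
$j\in\{1,\ldots,L\}$ with $\nxt_j(u)=w$ is given by $j\equiv a'-f(u)\pmod L$. Each
successor, predecessor, and index can be computed in constant time.

\subsection{Valid Layouts}

A node lends its $j$-th tag slot and its $j$-th stack slot to its $j$-th
successor, except that it never lends its first stack slot. Formally, the
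\defn{home} of $w$ consists of
\begin{itemize}
\item its own two window slots; and
\item for each predecessor $u$, with index $j$, the slot $t_j(u)$ and, if $j\ge2$,
the slot $s_j(u)$.
\end{itemize}
Homes are disjoint, and first stack slots belong to no home. A placement of keys
in slots is a \defn{valid layout} if it satisfies the following invariant.

\begin{quote}
\textbf{The Stack Invariant.} For every node $u$:
\begin{enumerate}
\item Each key of $u$ lies in the home of $u$ or in a stack slot of $u$. Those in
stack slots occupy a prefix $s_1(u),\ldots,s_{h(u)}(u)$. We call $h(u)$ the
\defn{height} of $u$.
\item If $h(u)>0$, then no slot in the home of $u$ is empty.
\end{enumerate}
\end{quote}
Placeholders have height $0$ by convention.

In a valid layout, the heights are forced. Let $A(w)$ be the number of stored keys
of $w$, and let the \defn{room} $R(w)$ be the number of slots in the home of $w$
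that are not occupied by keys of its predecessors. Only keys of $w$ can use these
slots, so
\begin{equation}\label{eq:height}
R(w)=2+\sum_{(u,j)\,:\,\nxt_j(u)=w}\Bigl(1+\mathbf 1\bigl[j>\max\{h(u),1\}\bigr]\Bigr),
\qquad
h(w)=\max\{0,\ A(w)-R(w)\}.
\end{equation}
Here $j$ ranges over $\{1,\ldots,L\}$, and the sum is empty when $w\in V_1$.

\section{Static Placement}\label{sec:static}

Applied layer by layer, \eqref{eq:height} assigns heights to \emph{any} set $S$ of
keys, whether or not $S$ has a valid layout. Call $S$ \defn{safe} if all of these
heights are less than $L$.

\begin{lemma}[Monotonicity]\label{lem:monotone}
Every subset of a safe set is safe.
\end{lemma}
\begin{proof}
We show by induction on the layers that removing keys increases no height. It does
not increase $A(w)$, and if it increases no height in the previous layer, then it
does not decrease $R(w)$.
\end{proof}

\begin{theorem}[Static placement]\label{thm:static}
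Any fixed set of at most $N$ keys is safe with probability at least $1-\delta/2$,
over the choice of the hash function and the wiring.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:monotone}, we may pad the set to exactly $N$ keys. Let $T_i$ be
the number of keys that hash to the first $i$ layers. Consider the conditions
\begin{equation}\label{eq:typical}
|A(w)-\mu_i|\le L/10\quad\text{for all } w\in V_i,
\qquad\text{and}\qquad
|T_i-\E T_i|\le Ln_i/10,
\end{equation}
for $1\le i\le\ell$. The first fails for a given node with probability at most
$2e^{-L/1200}$, by the Chernoff bound. The second fails for a given layer with
probability at most $2e^{-L^2/200}$, by Hoeffding's inequality, since
$n_i\ge L2^\ell$ and $N\le4L^24^\ell$. Fix hashes for the keys that satisfy
\eqref{eq:typical}. Only the wiring remains random.

Let $\mathcal E_i$ be the event that $0<h(u)<L$ for all nodes $u$ in the first $i$
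layers. In the first layer we have $h(u)=A(u)-2=L/2\pm L/10$, so $\mathcal E_1$
holds. Now let $1\le i<\ell$, and reveal the shifts and offsets of
$V_1,\ldots,V_{i-1}$. These determine the heights in $V_1,\ldots,V_i$. Suppose
that $\mathcal E_i$ holds. We show that $\mathcal E_{i+1}$ is then likely.

\paragraph{The average height in $V_i$.}
Let $H_k$ be the sum of the heights in $V_k$. By $\mathcal E_i$, each node $w$ in
the first $i$ layers has $A(w)=R(w)+h(w)$, and each node $u$ in the first $i-1$
layers contributes a total of $2L-h(u)$ to the rooms of its successors. Summing
over $w$,
\[
T_i=2\sum_{k\le i}n_k+\sum_{k<i}(2Ln_k-H_k)+\sum_{k\le i}H_k
=(2L+2)\sum_{k<i}n_k+2n_i+H_i .
\]
Subtracting \eqref{eq:means} gives $T_i-\E T_i=H_i-Ln_i/2$. Hence, by
\eqref{eq:typical},
\[
H_i/n_i=L/2\pm L/10 .
\]

\paragraph{The individual heights in $V_{i+1}$.}
Fix a node $w\in V_{i+1}$, in row $a'$. For each row $a$ of $V_i$, let
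$Y_a\in\{0,1,2\}$ count the predecessors $u$ of $w$ in row $a$ whose index exceeds
$h(u)$. Then $R(w)=2+2L+Y$, where $Y=\sum_aY_a$. The variable $Y_a$ depends only
on the shift $r_i(a,a')$ and on the offsets in row $a$ of $V_i$, so the $L$
variables $Y_a$ are independent.

A given node $u\in V_i$ is a predecessor of $w$ with probability
$1/M_{i+1}=2L/n_i$, over the choice of the shift. If it is, then its index is
uniform in $\{1,\ldots,L\}$, over the choice of $f(u)$. Therefore
\[
\E Y=\sum_{u\in V_i}\frac{2L}{n_i}\cdot\frac{L-h(u)}{L}
=2\,(L-H_i/n_i)=L\pm L/5 .
\]
By Hoeffding's inequality, $|Y-\E Y|\le L/10$ except with probability
$2e^{-L/200}$. In that case,
\[
A(w)-R(w)=\Bigl(\frac{7L}{2}+2\pm\frac{L}{10}\Bigr)-\Bigl(3L+2\pm\frac{3L}{10}\Bigr)
=\frac L2\pm\frac{4L}{10},
\]
and so $0<h(w)<L$.

There are fewer than $L4^\ell$ nodes. By a union bound over all the failure events
above, $\mathcal E_\ell$ holds except with probability $6L4^\ell e^{-L/1200}$.
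Since $L=c\ell$ for a sufficiently large $c$, this is at most $2^{-\ell}/2$.
\end{proof}

\section{Dynamic Placement}\label{sec:dynamic}

In this section the hash function and the wiring are arbitrary. We first give
update procedures that assume the heights are known, and then show how to obtain
the heights quickly.

\subsection{Maintaining a Valid Layout}

Algorithm~\ref{alg:updates} gives the procedures. \textsc{Insert} places a key at
home if it can. Otherwise it pushes the key onto the stack, after finding another
place for any key that has borrowed the slot. \textsc{Pop} removes and returns the
top key of a stack, and refills the slot from the stack of the borrower. We allow
a layout to contain repeated keys, because \textsc{Insert} copies a displaced key
before overwriting it.

\begin{algorithm}[ht]
\caption{Updates to a block}\label{alg:updates}
\begin{algorithmic}[1]
\Procedure{Insert}{$x$}
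  \State $u\gets\node(x)$; \ $h\gets h(u)$
  \If{$h=0$ and the home of $u$ has an empty slot}\label{line:scan}
    \State write $x$ in that slot and \Return true
  \EndIf
  \If{$h=L$} \Return false \EndIf
  \State $y\gets s_{h+1}(u)$
  \If{$y\ne\bot$ and $\textsc{Insert}(y)=\text{false}$} \Return false \EndIf
  \State $s_{h+1}(u)\gets x$ and \Return true\label{line:push}
\EndProcedure
\Statex
\Procedure{Pop}{$u$}
  \State $h\gets h(u)$
  \If{$h=0$} \Return $\bot$ \EndIf
  \State $y\gets s_h(u)$; \ $z\gets\bot$
  \If{$h\ge2$} $z\gets\textsc{Pop}(\nxt_h(u))$ \EndIf
  \State $s_h(u)\gets z$ and \Return $y$\label{line:pop}
\EndProcedure
\Statex
\Procedure{Delete}{$x$}
  \State $y\gets\textsc{Pop}(\node(x))$
  \If{$y\ne x$} find $x$ and overwrite it with $y$ \Comment{possibly $y=\bot$} \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Each procedure takes a valid layout to a valid layout. Moreover:
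\begin{enumerate}
\item $\textsc{Insert}(x)$ either adds a copy of $x$, or returns false and changes
nothing. It returns false only if some node has height $L$.
\item $\textsc{Pop}(u)$ removes and returns a key of $u$ if $h(u)>0$, and returns
$\bot$ otherwise.
\item $\textsc{Delete}(x)$ removes the stored key $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
A recursive call goes to the next layer and is made before any write. We may
therefore argue by induction from the last layer to the first.

\emph{Insert.} The claims about returning false are immediate, and writing $x$ in
an empty home slot preserves validity. Suppose that we reach line~\ref{line:push}.
The home of $u$ was full when the call began, either by the invariant or by the
test on line~\ref{line:scan}. If $y\ne\bot$, then $y$ is a key of $\nxt_{h+1}(u)$,
and the recursive call has added a second copy of it. That call wrote keys only
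into empty slots and into stack slots of later layers. So the first copy of $y$ is
still in $s_{h+1}(u)$, the height of $u$ is still $h$, and the home of $u$ is still
full. Writing $x$ in $s_{h+1}(u)$ extends the stack of $u$, discards the extra
copy if there is one, and empties no slot.

\emph{Pop.} The recursive call changes only stack slots of later layers, so
line~\ref{line:pop} removes $y$ and shortens the stack of $u$ by one. If
$z\ne\bot$, then the key $z$ just removed from the stack of $\nxt_h(u)$ is put
back in the home of that node. If $z=\bot$, then the emptied slot lies either in
no home (when $h=1$) or in the home of a node of height $0$.

\emph{Delete.} If $y=x$, we are done. If $y$ is another key, then $x$ and $y$ are
keys of the same node, so $y$ can take the place of $x$. If $y=\bot$, then
$\node(x)$ has height $0$, so its home is allowed an empty slot.
\end{proof}

\subsection{An $O(\log\epsilon^{-1})$-time Implementation via Windows}\label{sec:windows}

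Call the valid layout maintained above the \defn{logical layout}. The array
actually holds the \defn{physical layout}, which is obtained from the logical one
by exchanging, for each node $u$, the contents of
\[
p_0(u)\ \text{ and }\ t_{h(u)}(u),
\qquad\text{and of}\qquad
p_1(u)\ \text{ and }\ t_{h(u)+1}(u).
\]
Stack slots are the same in both layouts. Heights change only on
lines~\ref{line:push} and~\ref{line:pop}. On those lines the old and new heights
are known, so we undo the two old exchanges and perform the two new ones in
constant time.

\paragraph{Queries.}
To find a key of $w$, probe all $2L+2$ slots of $w$ and, for each predecessor $u$
with index $j$, the four slots $s_j(u)$, $t_j(u)$, $p_0(u)$, and $p_1(u)$. These
at most $10L+2$ slots depend only on $w$ and the wiring, and they include every
physical position that a key of $w$ can have. The last line of \textsc{Delete}
uses a query to find $x$, and overwrites $x$ where it is found.

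\paragraph{Scanning a home.}
Line~\ref{line:scan} must locate the logical home slots of a node $w$ of height
$0$. The windows of $w$ are physically at $t_0(w)$ and $t_1(w)$. The tag $t_j(u)$
of a predecessor $u$ is physically at $p_e(u)$ if $h(u)+e\equiv j\pmod L$ for some
$e\in\{0,1\}$, and is in place otherwise. We can decide this in constant time,
because only $O(1)$ values of $h(u)$ need testing, and $h(u)\ge k$ holds exactly
when $s_k(u)$ contains a key of $u$ (for $1\le k\le L$). The scan therefore takes
time $O(L)$.

\paragraph{Reading a height.}
To compute $h=h(u)$, use the first of the following cases that applies.
\begin{enumerate}
\item If $u$ is a placeholder or $s_1(u)$ is empty, then $h=0$. Otherwise
$1\le h\le L$, since only keys of $u$ can occupy $s_1(u)$.
\item If a window $p_e(u)$ physically contains a key $z$, then $z$ logically
occupies $t_{h+e}(u)$, and so $\node(z)=\nxt_{h+e}(u)$. The row of $\node(z)$ is
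thus $(f(u)+h+e)\bmod L$, which determines $h$.
\item If both windows are physically empty, scan the stack.
\end{enumerate}
The first two cases take time $O(1)$, and the third takes time $O(L)$.

\begin{theorem}[Dynamic placement]\label{thm:dynamic}
A block supports queries, deletions, and attempted insertions in worst-case time
$O(\log\epsilon^{-1})$, with $O(\ell)$ words of scratch space and no stored
metadata. An insertion succeeds whenever the set already stored in the block is
safe, and an unsuccessful insertion changes nothing.
\end{theorem}
\begin{proof}
The empty block is valid, so Lemma~\ref{lem:correct} gives correctness. If the
stored set is safe, then by \eqref{eq:height} no node has height $L$, and the
insertion succeeds.

An update makes a chain of at most $\ell+1$ calls to \textsc{Insert} or
\textsc{Pop}, and at most one query. Each call takes time $O(1)$ unless it scans a
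home or a stack. We claim that only the last two calls can scan.

A call at a node $u$ of height $0$ is the last in its chain. This is clear for
\textsc{Pop}, and it holds for \textsc{Insert} because $s_1(u)$ is empty. Homes are
scanned only in such calls. Now suppose that a call scans the stack of a node $u$
of height $h$. Then the tags $t_h(u)$ and $t_{h+1}(u)$ are logically empty. They
lie in the homes of $\nxt_h(u)$ and $\nxt_{h+1}(u)$, so by the Stack Invariant both
of these have height $0$. The next call, if there is one, is at one of the two,
and is therefore the last.

The total time is $O(\ell+L)=O(\log\epsilon^{-1})$.
\end{proof}

\section{Assembling the Full Table}\label{sec:full}

\subsection{Data Structure Description}

Since $\delta=\Omega(n^{-1/4})$, Lemma~\ref{lem:size} gives
$N=O(\sqrt n\log^2n)\le n^{2/3}$. Set
\[
k=\lceil n^{2/3}/N\rceil,\qquad K=kN=\Theta(n^{2/3}),\qquad
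G=\left\lceil\frac{n}{(1-2\delta)K}\right\rceil .
\]
The table consists of $G$ \defn{groups} of $k$ independently wired blocks each,
together with a \defn{backyard}, which is the table of Theorem~\ref{thm:ans} with
$m=\lceil2\delta n\rceil$. Each key hashes to a uniformly random group, to a
uniformly random block in that group, and to a node of that block. These hash
functions, the wirings, and the hash functions of the backyard are all
independent. The groups matter only for the analysis.

A query examines the key's block and the backyard. An insertion is attempted in
the key's block; if the block refuses it, the new key is inserted in the backyard.
A deletion removes the key from whichever of the two holds it. No key ever moves
between a block and the backyard.

\subsection{Bounding the Size of the Backyard}

Fix the update sequence. Call a live key \defn{refused} if its block refused its
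most recent insertion. Which keys are refused does not depend on the behavior of
the backyard.

\begin{lemma}\label{lem:backyard}
With probability $1-e^{-n^{\Omega(1)}}$, there are never more than $2\delta n$
refused keys.
\end{lemma}
\begin{proof}
At a given time, a given group has at most $(1-2\delta)K$ live keys in
expectation. By the Chernoff bound, it has more than $(1-\delta)K$ with
probability at most $e^{-\delta^2K/3}=e^{-\Omega(n^{1/6})}$. Take a union bound
over groups and times, and fix an assignment of keys to groups under which this
never happens. All probabilities below are conditioned on this assignment.

Fix a time $\tau$ and a key $x$ that is live at time $\tau$. Let $S$ be the set of
keys that hash to the block of $x$ and were live just before the most recent
insertion of $x$. Given the block of $x$, the size of $S$ is binomial with mean at
most $(1-\delta)N$. Therefore
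\[
\Pr[|S|>N]\le e^{-\delta^2N/3}\le e^{-L^2/12}\le\delta/2 .
\]
The set $S$ is independent of the node hashes and the wiring. So, by
Theorem~\ref{thm:static}, $S$ is safe with probability at least $1-\delta$ overall.
When $x$ was inserted, its block held some subset of $S$. If $S$ is safe, then so
is that subset, whichever it was (Lemma~\ref{lem:monotone}), and the insertion
succeeded (Theorem~\ref{thm:dynamic}). Hence $x$ is refused with probability at
most $\delta$.

Let $X_g$ be the number of refused keys in group $g$ at time $\tau$. Then
$0\le X_g\le K$ and $\sum_g\E X_g\le\delta n$. The variables $X_g$ are independent,
since each is determined by the wiring of its own group and by the block and node
hashes of that group's keys. The Chernoff bound for the variables $X_g/K$ gives
\[
\Pr\Bigl[\sum_gX_g\ge2\delta n\Bigr]\le e^{-\delta n/(3K)}=e^{-\Omega(n^{1/12})}.
\]
A union bound over the $n^{O(1)}$ times $\tau$ completes the proof.
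\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:size}, and because $\delta\le\epsilon/20\le1/40$ and
$K=o(\delta n)$, the number of slots is at most
\[
(1+6\delta)\Bigl(\frac{n}{1-2\delta}+K\Bigr)+3\lceil2\delta n\rceil
\le n+15\delta n+O(K)\le(1+\epsilon)n .
\]
The metadata consists of the $O(\log n)$ words used by the backyard and the
$O(\ell)=O(\log n)$ words of scratch space. A query probes $O(L)$ slots that are
determined by the key and the hash functions, and takes time
$O(\log\epsilon^{-1})$.

An update consists of $O(1)$ block operations and $O(1)$ backyard operations. The
block operations always take time $O(\log\epsilon^{-1})$, by
Theorem~\ref{thm:dynamic}. For the backyard, condition on all randomness other
than its own, and suppose that the conclusion of Lemma~\ref{lem:backyard} holds.
The backyard then receives a fixed sequence of $n^{O(1)}$ operations that keeps at
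most $m$ keys live. Since $m=\Omega(n^{3/4})$, Theorem~\ref{thm:ans} shows that,
with high probability in $n$, all of these operations succeed in constant time.
\qed

\section{Conclusion}

Two properties of a block keep the proof short. Its heights are a monotone
function of the stored set, so one static estimate covers every history. Its time
bound is deterministic, so no operation is abandoned and nothing needs rebuilding.

One advantage of braided cuckoo hashing is lost: there, a query reads a few
contiguous bins, whereas our probes are scattered. Can overflow stacks be arranged
so that a query reads only $O(1)$ contiguous ranges? We also leave open the
$\log\log\epsilon^{-1}$ gap between the update time in Theorem~\ref{thm:main} and
the lower bound of \cite{KK26}.

\end{document}
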